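\documentclass[11pt,leqno,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,enumerate,array}
\usepackage[margin=27mm]{geometry}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oN}{\overline{N}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
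\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title[Trivial source character tables of $\SL_2(q)$: the remaining cases]{Trivial source character tables of $\SL_2(q)$:\\ the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trivial source character table of $\SL_2(q)$ in characteristic $\ell$ in the two situations left open by B\"ohmler, Farrell and Lassueur: $\ell=2$ with $q\equiv\pm1\pmod 8$, and $\ell\mid q$. Together with their work this covers every prime power $q$ and every prime $\ell$. In the first situation all entries are given in closed form. In the second they are given in terms of the ranks of explicit matrices over $\IF_q$. We evaluate these ranks in closed form for $q\in\{\ell,\ell^2,\ell^3\}$, and show that in general they encode the information sets of cyclic codes.
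\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite group and let $k$ be an algebraically closed field of characteristic $\ell>0$. The Brauer character of a $kH$-module detects only its composition factors. For direct summands of permutation modules one can do better: such a module is determined up to isomorphism by the Brauer characters of its Brauer quotients at all $\ell$-subgroups. The values of these characters are the species of the trivial source ring, in the sense of Benson and Parker \cite{BP}. Evaluated at the indecomposable modules they form a square matrix $\Triv_\ell(H)$, the \emph{trivial source character table}.

B\"ohmler, Farrell and Lassueur \cite{BFL} computed $\Triv_\ell(\SL_2(q))$ for odd $q$ when $\ell$ is an odd divisor of $q\pm1$, and when $\ell=2$ and $q\equiv\pm3\pmod 8$. Farrell and Lassueur \cite{FL} then treated even $q$ and odd $\ell$. In all these cases the Sylow $\ell$-subgroups are cyclic or quaternion of order~$8$. The characters of the trivial source modules are also known in blocks with cyclic defect groups \cite{HL,KL} and with Klein-four defect groups \cite{Boe}. Tables of many individual groups are collected in the database \cite{DB}, which lists the defining characteristic case for $\SL_2(q)$ as open.

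The purpose of this article is to remove all restrictions on $q$ and $\ell$. The main results are Theorems~\ref{thm:PSL}, \ref{thm:SL} and~\ref{thm:def}. They give the table, and the ordinary characters of all trivial source modules, in the following cases:
\begin{enumerate}[\,\,(1)]
\item $\ell=2$ and $q\equiv\pm1\pmod 8$, for $\PSL_2(q)$ and $\SL_2(q)$, whose Sylow $2$-subgroups are dihedral, respectively generalised quaternion, of unbounded order;
\item $\ell=p$ and $q=p^f$, for $\SL_2(q)$ with any prime $p$ and any $f\geq1$, where the Sylow $p$-subgroups are elementary abelian of rank $f$.
\end{enumerate}
Every pair $(q,\ell)$ with $\ell$ dividing $|\SL_2(q)|$ falls under (1), (2), \cite{BFL} or \cite{FL}. The subcase $f=1$ of (2) belongs to the theory of cyclic blocks and is not new; see \cite{HL,Mar}.

For $q\equiv\pm3\pmod8$, source-algebra equivalences reduce the problem to two small groups. In case~(1) there are infinitely many equivalence classes of principal blocks (see \cite{KLTY}), so we argue differently. In both (1) and (2), local arguments determine each trivial source character up to projective characters. We remove this ambiguity with a theorem of Robinson \cite{Rob}, which leads us to count the free summands of simple modules restricted to $\ell$-subgroups. For $q\equiv1\pmod8$ one must also match the two classes of Klein-four subgroups of $\PSL_2(q)$ with its two characters of degree $(q+1)/2$. The matching turns out to be governed by the $2$-adic square root of $q$ that is congruent to $1$ modulo~$4$.

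In case (2) the number of free summands is the rank of a matrix of coefficients of powers of a subspace polynomial. We evaluate it in closed form for subgroups of order $p$ and for hyperplanes over any subfield, and hence for all subgroups when $f\leq3$. For the other subgroups our answer remains a rank. Some such ingredient cannot be avoided: the entries of the table are not determined by the order and normaliser of the vertex, and they determine the minimum distance of every cyclic code of length $f$ over $\IF_p$ (Remark~\ref{rem:codes}).

Section~\ref{sec:prelim} contains notation and background. Section~\ref{sec:PSL} treats $\PSL_2(q)$ in case~(1), and Section~\ref{sec:SL} passes to $\SL_2(q)$ by inflation, as in \cite[Section~6]{BFL}. Section~\ref{sec:def} treats the defining characteristic and is independent of Sections~\ref{sec:PSL} and~\ref{sec:SL}.

\section{Notation and background results}\label{sec:prelim}

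\subsection{General notation}
We fix an $\ell$-modular system $(K,\cO,k)$ with $\cO$ complete, $k$ algebraically closed and $K$ large enough for all groups considered. For a simple module $S$ we write $P_S$ for its projective cover. Projective indecomposable modules are called PIMs, and $\varphi_M$ is the Brauer character of $M$. For an abelian group $A$ we write $A^\wedge$ for its character group, and $/\!\equiv$ means ``up to inversion''. For a linear character $\theta$ we put $\tilde\theta:=\theta+\theta^{-1}$. The signs $\pm$ are identified with $\pm1$.

For an $\ell$-subgroup $Q$ of a finite group $H$ we set
\[
\oN_H(Q):=N_H(Q)/Q,\qquad \nu_Q:=\sum_{x\in Q}x\in kQ.
\]
If $M$ is a $kH$-module, then $\dim\nu_QM$ is the multiplicity of $kQ$ as a direct summand of $\Res_QM$.

\subsection{Trivial source modules and trivial source character tables}
An \emph{$\ell$-permutation module} is a direct summand of a permutation module, and a \emph{trivial source module} is an indecomposable one. We write $\TS(H;Q)$ for the set of isomorphism classes of trivial source $kH$-modules with vertex $Q$. An $\ell$-permutation module $M$ lifts uniquely to an $\ell$-permutation $\cO H$-lattice, whose character we denote by $\chi_M$. Its Brauer quotient $M[Q]$ is an $\ell$-permutation $k\oN_H(Q)$-module. For the following facts see \cite{Bro} and \cite[\S27]{The}, and \cite[Lemma~10.13]{BP} for (d).

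\begin{prop}\label{prop:omnibus}
Let $Y$ be an $\ell$-permutation $kH$-module and let $Q\le H$ be an $\ell$-subgroup.
\begin{enumerate}[{\,\,\rm(a)}]
\item The $Q$-fixed vectors of a $Q$-stable basis of $Y$ map to a basis of $Y[Q]$. If $R\trianglelefteq Q$, then $(Y[R])[Q]\cong Y[Q]$ as modules for $N_H(R)\cap N_H(Q)$.
\item The map $M\mapsto M[Q]$ is a bijection from $\TS(H;Q)$ to the set of PIMs of $k\oN_H(Q)$. For $M\in\TS(H;Q)$, the multiplicity of $M$ as a summand of $Y$ equals that of $M[Q]$ in $Y[Q]$. Moreover, $M[R]=0$ unless $R\leq_HQ$.
\item Exactly one indecomposable summand of $k[H/Q]$ has a character containing $1_H$. This is the Scott module $\Sc(H,Q)$. It has vertex $Q$ and corresponds under {\rm(b)} to the projective cover of the trivial module.
\item If an $\ell$-element $x$ commutes with an $\ell'$-element $s$, then $\chi_Y(xs)=\varphi_{Y[\langle x\rangle]}(s)$.
\end{enumerate}
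\end{prop}

Let $M\in\TS(H;Q)$. By (b), $M[R]$ has no non-zero projective summand unless $R$ is conjugate to~$Q$. By (c), $\langle\chi_M,1_H\rangle$ is $1$ if $M$ is a Scott module and $0$ otherwise.

\begin{conv}
For an $\ell$-subgroup $R$ and an $\ell'$-element $s\in\oN_H(R)$ put $\tau_{R,s}(M):=\varphi_{M[R]}(s)$. As in \cite{BFL}, we regard $\Triv_\ell(H)$ as a block matrix $[T_{Q,R}]$, where $Q$ and $R$ run through representatives of the classes of $\ell$-subgroups. The block $T_{Q,R}=[\tau_{R,s}(M)]$ has its rows indexed by $M\in\TS(H;Q)$ and its columns by the $\ell'$-classes of $\oN_H(R)$.
\end{conv}

The next lemma is a special case of \cite[Theorem~3]{Rob}. We include the short proof.

\begin{lem}[Robinson]\label{lem:rob}
Let $Q\le H$ be an $\ell$-subgroup normalised by an $\ell'$-subgroup $E$. Let $\lambda:E\to k^\times$ be a homomorphism, inflated to $QE$, and let $S$ be a simple $kH$-module. Then the multiplicity of $P_S$ as a summand of $\Ind_{QE}^H\lambda$ is the dimension of the $\lambda$-eigenspace of $E$ on $\nu_QS$.
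\end{lem}

\begin{proof}
Let $e_\lambda\in kE$ be the idempotent of $\lambda$ and put $y:=e_\lambda\nu_Q$, so that $\Ind_{QE}^H\lambda\cong kHy$. The ideal $\soc(kH)$ annihilates every non-projective indecomposable module and maps every PIM onto its socle. So the required number is the multiplicity of $S$ in $\soc(kH)y$. As a bimodule $\soc(kH)\cong\bigoplus_SS\otimes S^*$, and hence this multiplicity is $\dim S^*y=\dim yS$.
\end{proof}

\subsection{The group $\SL_2(q)$}
From now on $q=p^f$ with $p$ prime, $G:=\SL_2(q)$, $Z:=\{\pm I_2\}$ and $\oG:=G/Z$. We put
\[
u(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \bd(a):=\diag(a,a^{-1}),\qquad \sigma:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $U:=u(\IF_q)$, $T:=\bd(\IF_q^\times)$ and $B:=UT$, and let $T'$ be a non-split torus. The Steinberg character $\St$ takes the values $q$, $1$ and $-1$ on $Z$, $T\setminus Z$ and $T'\setminus Z$ respectively. For odd $q$ we let $\alpha_0$ be the quadratic character of $\IF_q^\times$, extended by $\alpha_0(0)=0$. We fix a non-square $z_0$ and set $u_+:=u(1)$ and $u_-:=u(z_0)$.

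\section{$\PSL_2(q)$ with $q\equiv\pm1\pmod 8$ at $\ell=2$}\label{sec:PSL}

In this section $\ell=2$ and $q\equiv\varepsilon\pmod 8$ with $\varepsilon=\pm1$. We let $2^n$ be the $2$-part of $q-\varepsilon$, so that $n\geq3$.

\begin{nota}\label{nota:PSL}
One of $T/Z$ and $T'/Z$ has order $(q-\varepsilon)/2$. We write it as $C\times A$, with $C=\langle c\rangle$ of order $2^{n-1}$ and $|A|$ odd. The other one has odd order and is denoted by $A^*$. Let $z$ be the involution of $C$. Its centraliser $N:=C_{\oG}(z)$ is dihedral and contains $CA$ with index $2$. Choose $\sigma_+\in N\setminus CA$, taking $\sigma_+:=\sigma Z$ if $\varepsilon=1$, and put $\sigma_-:=\sigma_+c$.

Let $C_i\le C$ be the subgroup of order $2^i$. For $\delta=\pm$ set
\[
D_i^\delta:=\langle C_i,\sigma_\delta\rangle\quad(1\le i\le n-2),\qquad V^\delta:=D_1^\delta,\qquad D:=\langle C,\sigma_+\rangle .
\]
We also put
\[
a_i:=|C:C_i|=2^{n-1-i},\qquad b_i:=a_0-a_i\qquad(0\le i\le n-1).
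\]
Finally we fix $\sqrt{\varepsilon q}\in\cO$. If $\varepsilon=-1$ the choice is arbitrary. \emph{If $\varepsilon=1$ we take the root $\sqrt q\in\IZ_2\subseteq\cO$ with $\sqrt q\equiv1\pmod4$.} For instance, $\sqrt9=-3$ and $\sqrt{25}=5$.
\end{nota}

\subsection{The $2$-subgroups and the $2$-blocks}

\begin{lem}\label{lem:subgroups}
The groups $C_i$ $(1\le i\le n-1)$, $D_i^\pm$ $(1\le i\le n-2)$ and $D$ represent the $\oG$-classes of non-trivial $2$-subgroups of $\oG$. They also represent the $N$-classes of $2$-subgroups of $N$ containing $z$. Moreover:
\begin{enumerate}[{\,\,\rm(a)}]
\item $N_{\oG}(C_i)=N$;
\item $\oN_{\oG}(V^\delta)\cong\mathfrak S_3$ and $|\oN_N(V^\delta)|=2$;
\item the normaliser in $\oG$ of any other group in the list is a $2$-subgroup of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Dickson's results \cite[\S II.8]{Hup}, $\oG$ has one class of involutions and two classes of Klein-four groups, the latter with normalisers $\mathfrak S_4$. So every non-trivial $2$-subgroup is conjugate to a subgroup of $N$ containing $z$. Such a subgroup is $N$-conjugate to one in the list, since $D$ is a dihedral Sylow $2$-subgroup of $N$. It follows that $V^+$ and $V^-$ are not conjugate in $\oG$. Neither are $D_i^+$ and $D_i^-$, because all Klein-four subgroups of $D_i^\delta$ are $D$-conjugate to $V^\delta$.

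If $R\neq V^\pm$ is in the list, then $z$ is the only central involution of $R$, so $N_{\oG}(R)\le N$. If $s\in A$ normalises a $2$-group containing $\sigma_\delta$, then $[\sigma_\delta,s]=s^{\pm2}$ is a $2$-element, so $s=1$. Statements (a)--(c) follow.
\end{proof}

Table~\ref{tab:chars} gives the characters of $\oG$, taken from \cite[Table~5.4]{Bon}. Here $\lambda\in(CA)^\wedge$ and $\mu\in(A^*)^\wedge$, and $\lambda_0\in(CA)^\wedge$ has order $2$. In the notation of \cite{BFL,Bon}, the triple $(\rho,\rho_\pm,\rho^*)$ is $(R,R_\pm(\alpha_0),R')$ if $\varepsilon=1$ and $(R',R'_\pm(\theta_0),R)$ if $\varepsilon=-1$. We have $\rho(1)=\St+\varepsilon 1_{\oG}$ and $\rho(\lambda_0)=\rho_++\rho_-$. The irreducible characters are $1_{\oG}$, $\St$, $\rho_\pm$, the $\rho(\lambda)$ with $\lambda^2\ne1$ and the $\rho^*(\mu)$ with $\mu\neq1$, where $\lambda$ and $\mu$ are taken up to inversion.

\begin{table}[ht]
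\caption{Characters of $\PSL_2(q)$.}\label{tab:chars}
$\begin{array}{|c||c|c|c|c|}\hline
&1&1\ne s\in CA&1\neq t\in A^*&u_\gamma\ (\gamma=\pm)\\\hline\hline
1_{\oG}&1&1&1&1\\
\St&q&\varepsilon&-\varepsilon&0\\
\rho(\lambda)&q+\varepsilon&\varepsilon\tilde\lambda(s)&0&\varepsilon\\
\rho_\delta&\frac12(q+\varepsilon)&\varepsilon\lambda_0(s)&0&\frac12(\varepsilon+\delta\gamma\sqrt{\varepsilon q})\\
\rho^*(\mu)&q-\varepsilon&0&-\varepsilon\tilde\mu(t)&-\varepsilon\\\hline
\end{array}$
\end{table}

For $\theta\in A^\wedge$ we define
\[
\Sigma_i(\theta):=\sum_{\eta\in(C/C_i)^\wedge}\rho(\theta\eta)\quad(0\le i\le n-1),\qquad
\Xi_i:=\sum_{\substack{\eta\in(C/C_i)^\wedge/\equiv\\ \eta^2\neq1}}\rho(\eta)\quad(0\le i\le n-2).
\]

\begin{lem}[{\cite{Bur}, \cite[Chapters 7 and 9]{Bon}}]\label{lem:blocks}
The $2$-blocks of $\oG$ are as follows.
\begin{enumerate}[{\,\,\rm(a)}]
\item The principal block has three simple modules $k$, $S_+$ and $S_-$, with $\dim S_\pm=(q-1)/2$. The character of $P_{S_\pm}$ is $\Phi_\pm:=\St+\rho_\pm+\Xi_0$. That of $P_k$ is $\Sigma_0(1)$ if $\varepsilon=1$ and $1_{\oG}+\St$ if $\varepsilon=-1$.
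\item For each $1\neq\theta\in A^\wedge/\!\equiv$ there is a block with defect group $C$ and a single PIM $P_\theta$, which affords $\Sigma_0(\theta)$.
\item For each $1\ne\mu\in(A^*)^\wedge/\!\equiv$ there is a block of defect zero, whose PIM $P^*_\mu$ affords $\rho^*(\mu)$.
\end{enumerate}
\end{lem}

\subsection{Restrictions of the simple modules}

\begin{lem}\label{lem:ranks}
Let $Q\neq D$ be one of the groups listed in Lemma~\ref{lem:subgroups}, and let $e_Q$ be the integer $(q-\varepsilon)/(2|Q|)$. Then for $\gamma=\pm$,
\[
\dim\nu_QS_\gamma=\begin{cases}e_Q&\text{if $\varepsilon=1$ and $Q$ is cyclic or of the form $D_i^\gamma$,}\\ e_Q-1&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
\emph{Step 1: the projective line.} Let $\Omega$ be the projective line over $\IF_q$. Let $W\subset k\Omega$ consist of the vectors with coordinate sum $0$, and let $\mathbf 1\in W$ be the all-one vector. As $k\Omega$ affords $1_{\oG}+\St$, the module $W/k\mathbf1$ has composition factors $S_+$ and $S_-$. Conjugation by $\diag(z_0,1)$ interchanges the classes of $u_+$ and $u_-$, and hence $S_+$ and $S_-$. It preserves the isomorphism class of $W/k\mathbf1$, so both simple modules lie in the socle and
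\[
W/k\mathbf 1\cong S_+\oplus S_-.
\]
The sums over the regular $Q$-orbits on $\Omega$ form a basis of $\nu_Qk\Omega$. Let $r$ be their number.

Suppose that $\varepsilon=-1$. Point stabilisers in $\oG$ have odd order, so $r=2e_Q$. The space $\nu_QW$ consists of the combinations of orbit sums whose coefficients add up to $0$. It has dimension $r-1$, and it contains $\mathbf1$ because $r$ is even. Hence $\dim\nu_Q(S_+\oplus S_-)=2e_Q-2$. The Brauer characters of $S_+$ and $S_-$ are complex conjugate, so these modules are dual and have equally many free summands. This proves the lemma for $\varepsilon=-1$.

Suppose from now on that $\varepsilon=1$. The points $0$ and $\infty$ are fixed by $z$, and so are annihilated by $\nu_Q$. Thus $\nu_QW=\nu_Qk\Omega$, this space does not contain $\mathbf 1$, and $\dim\nu_Q(S_+\oplus S_-)=r$. The non-trivial elements of $C$ fix only $0$ and $\infty$, so $r=2e_Q$ if $Q$ is cyclic. If $Q=D_i^\delta$, then each of the $|Q|/2$ involutions in $Q\setminus C$ swaps $0$ and $\infty$, and fixes two points because it is conjugate to $z$. No two of them have a common fixed point, as their product lies in $C$. So $r=(q-1-|Q|)/|Q|=2e_Q-1$.

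Now $\dim\nu_QS_\gamma\le e_Q$, with equality if and only if $S_\gamma$ is free over $Q$. It therefore remains to prove that $S_{-\delta}$ is not free over $V^\delta$. Conjugation by $\diag(z_0,1)$ sends $\sigma$ to $\sigma\bd(z_0^{-1})$, and hence sends $V^+$ to a conjugate of $V^-$. So it suffices to show that $S_-$ is not free over $V:=V^+$.

\emph{Step 2: a lattice affording $\rho_-$.} Let $\Lambda$ be the lattice of functions $\xi:\IF_q^2\setminus\{0\}\to\IZ_2$ with $\xi(av)=\alpha_0(a)\xi(v)$ for $a\in\IF_q^\times$. The group $\oG$ acts on it by $(g\xi)(v)=\xi(g^{-1}v)$, with character $\rho_++\rho_-$. The operator
\[
(J\xi)(v):=\sum_{\langle w\rangle\in\Omega}\alpha_0(\det(v,w))\,\xi(w)
\]
commutes with $\oG$. In the coordinates $\xi_\infty:=\xi(1,0)$ and $\xi_x:=\xi(x,1)$ it is Paley's conference matrix:
\[
(J\xi)_\infty=\sum_{y\in\IF_q}\xi_y,\qquad (J\xi)_x=\xi_\infty+\sum_{y\in\IF_q}\alpha_0(x-y)\xi_y .
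\]
Thus $J^2=q$ and $J$ has trace $0$. Since $(u_+\xi)_\infty=\xi_\infty$ and $(u_+\xi)_x=\xi_{x-1}$, the traces of $u_+$ and $u_+J$ are $1$ and $q$. So the pure sublattice $L:=\ker(J+\sqrt q)$ has rank $(q+1)/2$, and $u_+$ has trace $(1-\sqrt q)/2$ on it. Hence $L$ affords $\rho_-$.

All coordinates of the column of $J-\sqrt q$ indexed by $\infty$ are odd, and this column lies in $L$. Therefore $\overline L:=L/2L\subseteq\IF_2\Omega$, which is an extended quadratic residue code, contains $\mathbf1$. Comparing Brauer characters gives $k\otimes(\overline L/\IF_2\mathbf1)\cong S_-$.

\emph{Step 3: a congruence.} Assume that $S_-$ is free over $V$. Then $\Res_V\overline L$ is the direct sum of $\IF_2\mathbf1$ and a free module, so $\dim\overline L^V=(q+7)/8$. By Table~\ref{tab:chars} this is also the rank of the pure sublattice $L^V$. Hence $L^V\to\overline L^V$ is surjective, and there is some $\xi\in L^V$ all of whose coordinates are odd.

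Let $\iota\in\IF_q$ satisfy $\iota^2=-1$. It is a square, as $q\equiv1\pmod8$. Invariance under $z=\bd(\iota)Z$ and $\sigma$ gives $\xi_0=\xi_\infty$, and $\xi_y=\xi_{-y}=\xi_{-1/y}$ for every non-zero square $y$. Adding the coordinates $0$ and $\infty$ of the equation $J\xi=-\sqrt q\,\xi$ and dividing by $2$, we get
\[
-(1+\sqrt q)\,\xi_0=\sum_{y\in(\IF_q^{\times})^2}\xi_y .
\]
The sets $\{\pm y,\pm y^{-1}\}$ have four elements, except for $\{\pm1\}$ and $\{\pm\iota\}$. So the right-hand side is congruent to $2\xi_1+2\xi_\iota\equiv0\pmod4$. The left-hand side is congruent to $2$ modulo $4$, by the choice of $\sqrt q$. This is a contradiction.
\end{proof}

\subsection{The trivial source modules and their characters}
We abbreviate $\Sc(\oG,Q)$ to $\Sc(Q)$. The group $N/C_i$ has the normal $2$-complement $A$, so its PIMs are the modules $\Ind_{C_iA}^N\theta$ with $\theta\in A^\wedge/\!\equiv$. By Proposition~\ref{prop:omnibus} and Lemma~\ref{lem:subgroups}, the non-projective trivial source $k\oG$-modules are the following:
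\begin{itemize}
\item with vertex $C_i$, the modules $M(C_i,\theta)$ whose Brauer quotient at $C_i$ is $\Ind_{C_iA}^N\theta$, where $M(C_i,1)=\Sc(C_i)$;
\item with vertex $D_i^\delta$, the module $\Sc(D_i^\delta)$ and, for $i=1$, one further module $X^\delta$, for which $X^\delta[V^\delta]$ is the $2$-dimensional simple $k\mathfrak S_3$-module;
\item with vertex $D$, the trivial module.
\end{itemize}

\begin{lem}\label{lem:local}
Let $M$ be one of these modules, with vertex $Q$ as listed. As a $kN$-module, $M[C_1]$ is isomorphic to $\Ind_{C_iA}^N\theta$ if $M=M(C_i,\theta)$, and to $k[N/QA]$ if $Q$ is not cyclic. In particular it is indecomposable with vertex $Q$.
\end{lem}

\begin{proof}
Since $z$ acts trivially on $M[C_1]$, every indecomposable summand of $M[C_1]$ has a vertex $R$ in the list of Lemma~\ref{lem:subgroups}. By Proposition~\ref{prop:omnibus}(a),(b), the summands with vertex $R$ correspond to the indecomposable projective summands of the restriction of $M[R]$ to $\oN_N(R)$.

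If $R\neq Q$, then $M[R]$ has no projective summand over $\oN_{\oG}(R)$. The same holds over $\oN_N(R)$. Indeed, the two groups coincide unless $R=V^\pm$. In that case $M[R]$ is a sum of trivial modules, because $k$ is the only non-projective trivial source $k\mathfrak S_3$-module.

If $R=Q$, then the restriction is a PIM. For $Q=V^\pm$ this holds because both PIMs of $k\mathfrak S_3$ have dimension $2$. Hence $M[C_1]$ is the trivial source $kN$-module with vertex $Q$ corresponding to this PIM. For cyclic $Q$ this is the claim. For non-cyclic $Q$ the group $N_N(Q)$ is a $2$-group, so $\TS(N;Q)$ has one element. That element is $k[N/QA]$, which is indecomposable as a transitive permutation module of the $2$-group $N/A$.
\end{proof}

\begin{prop}\label{prop:chars}
The characters of the trivial source $k\oG$-modules with vertices other than $1$ and $D$ are as given in Table~\ref{tab:tschars}.
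\end{prop}

\begin{table}[ht]
\caption{Trivial source characters of $\PSL_2(q)$.}\label{tab:tschars}
$\begin{array}{|c||c|c|}\hline
M&q\equiv1\pmod8&q\equiv-1\pmod 8\\\hline\hline
M(C_i,\theta),\ \theta\neq1&\Sigma_i(\theta)&\Sigma_0(\theta)-\Sigma_i(\theta)\\
\Sc(C_i)&\Sigma_i(1)&1_{\oG}+\St+\Sigma_0(1)-\Sigma_i(1)\\
\Sc(D_i^\delta)&1_{\oG}+\rho_\delta+\Xi_i&1_{\oG}+\St+\Xi_0-\Xi_i\\
X^\delta&\St+\rho_{-\delta}+\Xi_1&\Xi_0-\Xi_1\\\hline
\end{array}$
\end{table}

\begin{proof}
Let $\psi_M$ be the character listed for $M$, and put $\pi_M:=\chi_M-\psi_M$. We show that $\pi_M=0$.

\emph{Step 1: $2$-singular elements.} Every such element is conjugate to some $xs$ with $1\ne x\in C$ and $s\in A$. Let $\omega_i(x)$ be $a_i$ if $x\in C_i$ and $0$ otherwise. By Proposition~\ref{prop:omnibus}(a),(d) and Lemma~\ref{lem:local}, $\chi_M(xs)$ equals $\omega_i(x)\tilde\theta(s)$ if $M=M(C_i,\theta)$, and equals $\omega_i(x)$ if $M$ has vertex $D_i^\delta$. Table~\ref{tab:chars} gives
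\[
\Sigma_i(\theta)(xs)=\varepsilon\,\omega_i(x)\tilde\theta(s),\qquad \Xi_i(xs)=\varepsilon\,(\omega_i(x)-1-\lambda_0(x)),
\]
and $\omega_0(x)=0$. Substituting, we find $\pi_M(xs)=0$ in every case. So $\pi_M$ is a $\IZ$-linear combination of projective characters. The character $\psi_M$ lies in a single block and does not vanish at $z$. Hence $M$ lies in that block as well.

\emph{Step 2: non-principal blocks.} Let $M=M(C_i,\theta)$ with $\theta\neq1$. Then $\pi_M$ is an integer multiple of $\Sigma_0(\theta)$. The block has cyclic defect groups and one simple module, so $M$ is a proper quotient of $P_\theta$. Both $\chi_M(1)$ and $\psi_M(1)$ lie strictly between $0$ and $\dim P_\theta$, and thus $\pi_M=0$.

For the remaining modules $\langle\pi_M,1_{\oG}\rangle=0$, by Proposition~\ref{prop:omnibus}(c). Therefore
\begin{equation}\label{eq:pi}
\pi_M=\langle\pi_M,\rho_+\rangle\,\Phi_++\langle\pi_M,\rho_-\rangle\,\Phi_- .
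\end{equation}

\emph{Step 3: permutation modules.} Let $Q$ be $C_i$ or $D_i^\delta$, and let $Y_Q$ be the non-projective part of the principal block component of $k[\oG/Q]$. By Lemma~\ref{lem:local} and Step~1, the indecomposable summands of $Y_Q$ correspond, with the same vertices, to those of $k[(\oG/Q)^z]$ on which $A$ acts trivially.

The $N$-set $(\oG/Q)^z$ has one orbit for each $Q$-class of involutions $t\in Q$, with stabiliser $\oG$-conjugate to $C_Q(t)$. For a $2$-subgroup $R\le N$, the summand $k[N/R]^A\cong k[N/RA]$ of $k[N/R]$ is indecomposable with vertex $R$. So $Y_Q$ has one indecomposable summand for each class of involutions $t\in Q$, and this summand has vertex $C_Q(t)$. The group $D_i^\delta$ has three such classes, with centralisers $D_i^\delta$ and two conjugates of $V^\delta$. Since $\Sc(Q)$ is the only Scott module in $k[\oG/Q]$ and occurs once, we obtain
\[
Y_{C_i}\cong\Sc(C_i),\qquad Y_{D_i^\delta}\cong\Sc(D_i^\delta)\oplus X^\delta\oplus X^\delta .
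\]

\emph{Step 4: multiplicities.} By Lemma~\ref{lem:rob}, $P_k$ is not a summand of $k[\oG/Q]$, and
\[
\langle\chi_{Y_Q},\rho_\gamma\rangle=\langle\Res_Q\rho_\gamma,1_Q\rangle-\dim\nu_QS_\gamma .
\]
The first term on the right is $e_Q$ if $Q=C$. Otherwise all elements of $Q$ are conjugate into $C_{n-2}\le\ker\lambda_0$, and it is $e_Q+\varepsilon$. By Lemma~\ref{lem:ranks}, the values of $\langle\chi_{Y_Q},\rho_\gamma\rangle$ are
\[
\begin{array}{c|cccc}
Q&C_i\ (i\le n-2)&C&D_i^\gamma&D_i^{-\gamma}\\\hline
\varepsilon=1&1&0&1&2\\
\varepsilon=-1&0&1&0&0
\end{array}
\]
The characters in Table~\ref{tab:tschars} give the same values. By \eqref{eq:pi} it follows that
\[
\pi_{\Sc(C_i)}=0,\qquad \pi_{\Sc(D_i^\delta)}+2\pi_{X^\delta}=0 .
\]

It remains to prove that $\pi_{X^\delta}=0$. Taking $i=1$, we see that $2\chi_{X^\delta}$ is contained in $\Psi:=\psi_{\Sc(V^\delta)}+2\psi_{X^\delta}$. So an irreducible character of multiplicity at most $1$ in $\Psi$ occurs in neither $\chi_{X^\delta}$ nor $\psi_{X^\delta}$, and is orthogonal to $\pi_{X^\delta}$. If $\varepsilon=-1$, this applies to $\rho_+$ and $\rho_-$. If $\varepsilon=1$, it applies to $\rho_\delta$ and to $\rho(\eta)$ for a faithful $\eta\in C^\wedge$, and the latter occurs once in each of $\Phi_\pm$. In both cases \eqref{eq:pi} gives $\pi_{X^\delta}=0$.
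\end{proof}

\subsection{The trivial source character table}
The $2'$-classes of $\oG$ are represented by $1$, $u_\pm$, and the non-trivial elements of $A$ and $A^*$ up to inversion. Those of $\oN_{\oG}(C_j)$ are represented by $A/\!\equiv$, and those of $\oN_{\oG}(V^\delta)$ by $1$ and an element $y$ of order $3$. For the other subgroups there is only the identity class.

\begin{thm}\label{thm:PSL}
Assume that $q\equiv\pm1\pmod8$. With Notation~\ref{nota:PSL}, the table $\Triv_2(\PSL_2(q))=[T_{Q,R}]$ is given as follows.
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $T_{Q,R}=\mathbf 0$ unless $R\le Q$. All entries of $T_{D,R}$ equal $1$.
\item For $Q\neq D$, the matrices $T_{Q,1}$ are given in Tables~\ref{tab:plus} and~\ref{tab:minus}.
\item For $1\le j\le i$ and $s\in A$,
\[
\tau_{C_j,s}(M(C_i,\theta))=a_i\tilde\theta(s),\qquad\tau_{C_j,s}(\Sc(D_i^\delta))=a_i,\qquad\tau_{C_1,s}(X^\delta)=a_1 .
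\]
\item For $1\le j\le i$,
\[
\tau_{D_j^\delta,1}(\Sc(D_i^\delta))=\tau_{V^\delta,y}(\Sc(D_i^\delta))=\tau_{V^\delta,1}(X^\delta)=2,\qquad\tau_{V^\delta,y}(X^\delta)=-1 .
\]
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The matrices $T_{Q,1}$ for $q\equiv1\pmod8$.}\label{tab:plus}
$\begin{array}{|c||c|c|c|c|}\hline
&1&1\ne s\in A&1\ne t\in A^*&u_\gamma\\\hline\hline
P_k&a_0(q+1)&2a_0&0&a_0\\
P_{S_\delta}&q+\frac12(a_0-1)(q+1)&a_0&-1&\frac12(a_0-1+\delta\gamma\sqrt q)\\
P_\theta&a_0(q+1)&a_0\tilde\theta(s)&0&a_0\\
P^*_\mu&q-1&0&-\tilde\mu(t)&-1\\\hline
\Sc(C_i)&a_i(q+1)&2a_i&0&a_i\\
M(C_i,\theta),\ \theta\ne1&a_i(q+1)&a_i\tilde\theta(s)&0&a_i\\\hline
\Sc(D_i^\delta)&1+\frac12(a_i-1)(q+1)&a_i&1&\frac12(a_i+1+\delta\gamma\sqrt q)\\
X^\delta&q+\frac12(a_1-1)(q+1)&a_1&-1&\frac12(a_1-1-\delta\gamma\sqrt q)\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The matrices $T_{Q,1}$ for $q\equiv-1\pmod8$.}\label{tab:minus}
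$\begin{array}{|c||c|c|c|c|}\hline
&1&1\ne s\in A&1\ne t\in A^*&u_\gamma\\\hline\hline
P_k&q+1&0&2&1\\
P_{S_\delta}&q+\frac12(a_0-1)(q-1)&-a_0&1&\frac12(1-a_0+\delta\gamma\sqrt{-q})\\
P_\theta&a_0(q-1)&-a_0\tilde\theta(s)&0&-a_0\\
P^*_\mu&q+1&0&\tilde\mu(t)&1\\\hline
\Sc(C_i)&q+1+b_i(q-1)&-2b_i&2&1-b_i\\
M(C_i,\theta),\ \theta\ne1&b_i(q-1)&-b_i\tilde\theta(s)&0&-b_i\\\hline
\Sc(D_i^\delta)&q+1+\frac12b_i(q-1)&-b_i&2&1-\frac12b_i\\
X^\delta&\frac12b_1(q-1)&-b_1&0&-\frac12b_1\\\hline
\end{array}$
\end{table}

\begin{proof}
For our representatives, $R\le_{\oG}Q$ holds only if $R\le Q$. So (a) follows from Proposition~\ref{prop:omnibus}(b) and $\TS(\oG;D)=\{k\}$. For (b), evaluate the characters of Lemma~\ref{lem:blocks} and Proposition~\ref{prop:chars} using Table~\ref{tab:chars}. Here $\Sigma_i(\theta)$ has $a_i$ terms and $\Xi_i$ has $a_i/2-1$ terms. In (c), Lemma~\ref{lem:local} shows that $C_j$ acts trivially on $M[C_1]$. Hence $M[C_j]\cong M[C_1]$, and the values follow from that lemma.

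For (d), the group $N$ acts on $N/D_i^\delta A$ as on the vertices of a regular $a_i$-gon, with $C_i$ acting trivially. As $a_i$ is even, $\sigma_\delta$ fixes exactly two vertices. So $\dim M[D_j^\delta]=2$ whenever $M$ has vertex $D_i^\delta$ and $j\le i$. The $k\mathfrak S_3$-module $\Sc(D_i^\delta)[V^\delta]$ is the projective cover of $k$ if $i=1$. If $i>1$ it is a sum of trivial modules, as seen in the proof of Lemma~\ref{lem:local}. In both cases its Brauer character is $2$ at $y$. Finally, the simple module $X^\delta[V^\delta]$ has Brauer character $-1$ at $y$.
\end{proof}

\section{$\SL_2(q)$ with $q\equiv\pm1\pmod 8$ at $\ell=2$}\label{sec:SL}

We keep the assumptions of Section~\ref{sec:PSL}. For a $2$-subgroup $Q\le\oG$, possibly trivial, let $\widetilde Q$ be its preimage in $G$. Since $-I_2$ is the only involution of $G$, every non-trivial $2$-subgroup of $G$ has this form. We identify $\oN_G(\widetilde Q)$ with $\oN_{\oG}(Q)$, the $2'$-classes of $G$ with those of $\oG$, and the simple $kG$-modules with the simple $k\oG$-modules.

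\begin{thm}\label{thm:SL}
Assume that $q\equiv\pm1\pmod8$. Inflation is a bijection $\TS(\oG;Q)\to\TS(G;\widetilde Q)$. The table $\Triv_2(\SL_2(q))$ is given by
\[
T_{1,1}(G)=2\,T_{1,1}(\oG),\quad T_{1,\widetilde R}(G)=\mathbf0,\quad T_{\widetilde Q,1}(G)=T_{Q,1}(\oG),\quad T_{\widetilde Q,\widetilde R}(G)=T_{Q,R}(\oG),
\]
where $Q$ and $R$ run through the representatives of the classes of $2$-subgroups of $\oG$, and the right-hand sides are as in Theorem~\ref{thm:PSL}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:omnibus}(a), $(\Inf M)[\widetilde R]\cong M[R]$ for every $2$-permutation $k\oG$-module $M$. Together with Proposition~\ref{prop:omnibus}(b), this gives the bijection and the last three equations. A PIM $P$ of $kG$ is free over $Z$, so $\nu_ZP\cong P/\nu_ZP$. The latter is the PIM of $k\oG$ with the same head, which gives the first equation.
\end{proof}

\section{$\SL_2(q)$ in defining characteristic}\label{sec:def}

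In this section $\ell=p$ is any prime and $q=p^f$. We regard $\IF_{q^2}$ as a subfield of $k$. In character values, roots of unity in $k$ stand for their lifts to $\cO$ of the same order.

\begin{nota}\label{nota:def}
We identify $U$ with $\IF_q$ via $u$, and $T$ with $\IF_q^\times$ via $\bd$. Then $a\in T$ acts on $U$ as multiplication by $a^2$. For a non-trivial subgroup $Q\le U$ we define a field, a subgroup of $T$ and a polynomial by
\[
F_Q:=\{c\in\IF_q\mid cQ\subseteq Q\},\qquad E_Q:=\{a\in T\mid a^2\in F_Q\},\qquad h_Q(t):=\prod_{x\in Q}(t-x).
\]
For $R\le U$ we let $c(R,Q)$ be the number of $T$-conjugates of $Q$ that contain $R$.

For $0\le m\le q-1$ we write $m=\sum_{i=0}^{f-1}m_ip^i$ with $0\le m_i\le p-1$, and we put $|m|:=\sum_i m_i$. We write $j\preceq m$ if $j_i\le m_i$ for all $i$. For a homomorphism $\lambda:E_Q\to k^\times$ we define
\[
r(Q,\lambda,m):=\operatorname{rank}\Big(\text{coefficient of }t^{q-1-j}\text{ in }h_Q(t)^s\Big)_{s,j}\,.
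\]
The columns of this matrix are indexed by the $j\preceq m$. Its rows are indexed by the $s$ with $0\le s<q/|Q|$ such that $\lambda(a)=a^{-m-2s}$ for all $a\in E_Q$. A matrix without rows has rank $0$.
\end{nota}

\subsection{The $p$-subgroups, the simple modules and the PIMs}
A non-trivial element of $U$ fixes a unique line of $\IF_q^2$. Hence
\begin{equation}\label{eq:TI}
U\cap{}^gU=1\qquad\text{for all }g\in G\setminus B.
\end{equation}
So the $G$-classes of non-trivial $p$-subgroups correspond to the $T$-classes of non-trivial subgroups $Q\le U$, and $N_G(Q)=UE_Q$. The elements of $E_Q$ represent the $p'$-classes of $\oN_G(Q)=(U/Q)\rtimes E_Q$. The PIMs of this group are the modules $\Ind_{QE_Q}^{UE_Q}\lambda$ with $\lambda\in\Hom(E_Q,k^\times)$. We write $M(Q,\lambda)$ for the corresponding element of $\TS(G;Q)$.

Let $G$ act on $k[x,y]$, with $x,y$ the standard basis of the natural module. The following results are classical; see \cite{Sri,Hum73,Hum06}.

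\begin{lem}\label{lem:simples}
The simple $kG$-modules are the spaces $L(m):=\langle x^jy^{m-j}\mid j\preceq m\rangle_k$ for $0\le m\le q-1$, and $L(m)\cong\bigotimes_iL(m_ip^i)$. If $g\in G$ is a $p'$-element with eigenvalues $a^{\pm1}$, then the character $\Phi_m$ of $P_{L(m)}$ satisfies
\[
\Phi_m(g)=\St(g)\Big(\prod_{i:\,m_i<p-1}\big(a^{(p-1-m_i)p^i}+a^{-(p-1-m_i)p^i}\big)-\delta_{m,0}\Big).
\]
\end{lem}

\subsection{The trivial source modules}

\begin{lem}\label{lem:induced}
Let $Q,R\le U$ be non-trivial and let $W:=\Ind_{QE_Q}^G\lambda$.
\begin{enumerate}[{\,\,\rm(a)}]
\item For $a\in E_R$ we have
\[
\varphi_{W[R]}(a)=\begin{cases}c(R,Q)\,\lambda(a)\,q/|Q|&\text{if }a=\pm1,\\ c(R,Q)\,\lambda(a)&\text{if }a\in E_Q\setminus\{\pm1\},\\0&\text{if }a\notin E_Q.\end{cases}
\]
\item The module $W$ is the direct sum of $M(Q,\lambda)$ and a projective module.
\end{enumerate}
\end{lem}

\begin{proof}
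A coset $gQE_Q$ is fixed by $R$ if and only if $R\le{}^gQ$, and this forces $g\in B$ by \eqref{eq:TI}. So Proposition~\ref{prop:omnibus}(a) gives
\[
W[R]\cong\bigoplus_{Q'}\Ind_{Q'E_Q}^{UE_Q}\lambda,
\]
where $Q'$ runs through the $T$-conjugates of $Q$ containing $R$. An element $a\in E_R$ permutes the summands by $Q'\mapsto a^2Q'$. If $a\notin E_Q$, it fixes none of them. If $a\in E_Q$, it acts on each summand as $\lambda(a)$ times the permutation $v\mapsto a^2v$ of the $F_Q$-vector space $U/Q'$. This permutation has a single fixed point unless $a^2=1$, which proves (a).

The restriction of $W[R]$ to $U/R$ is $\bigoplus_{Q'}k[U/Q']$. It has no free summand unless $R$ is conjugate to~$Q$. Moreover, $W[Q]\cong\Ind_{QE_Q}^{UE_Q}\lambda$. So (b) follows from Proposition~\ref{prop:omnibus}(b).
\end{proof}

\begin{lem}\label{lem:rank}
The $\lambda$-eigenspace of $E_Q$ on $\nu_QL(m)$ has dimension $r(Q,\lambda,m)$.
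\end{lem}

\begin{proof}
By Lucas' theorem,
\begin{equation}\label{eq:lucas}
u(t)y^m=\sum_{j\preceq m}\binom mj t^jx^jy^{m-j},
\end{equation}
and all these binomial coefficients are non-zero in $k$. The functions $t^j$ $(0\le j\le q-1)$ on $\IF_q$ are linearly independent, so $L(m)=kU\,y^m$. Hence $\nu_QL(m)$ consists of the vectors $\sum_tg(t)u(t)y^m$, where $g:\IF_q\to k$ is constant on the cosets of $Q$. The polynomial $h_Q$ is additive with kernel $Q$, so its powers $h_Q^s$ $(0\le s<q/|Q|)$ form a basis of the space of such functions. Thus $\nu_QL(m)$ is spanned by the vectors
\[
v_s:=\sum_{t\in\IF_q}h_Q(t)^s\,u(t)y^m\qquad(0\le s<q/|Q|).
\]
Since $|Q|$ is a power of $|F_Q|$, we have $h_Q(ct)=c\,h_Q(t)$ for $c\in F_Q$. So for $a\in E_Q$,
\[
\bd(a)v_s=a^{-m}\sum_th_Q(t)^su(a^2t)y^m=a^{-m-2s}v_s .
\]
The $\lambda$-eigenspace is therefore spanned by those $v_s$ for which $s$ is a row index in Notation~\ref{nota:def}.

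For $0\le b<2(q-1)$, the sum $\sum_{t\in\IF_q}t^b$ is $-1$ if $b=q-1$ and $0$ otherwise. We have $\deg h_Q^s\le q-|Q|\le q-2$. So by \eqref{eq:lucas}, the coefficient of $x^jy^{m-j}$ in $v_s$ is $-\binom mj$ times the coefficient of $t^{q-1-j}$ in $h_Q^s$. The claim follows.
\end{proof}

\subsection{The trivial source character table}

\begin{thm}\label{thm:def}
Let $q$ be any power of a prime $p$. For all non-trivial $Q\le U$ and all $\lambda\in\Hom(E_Q,k^\times)$,
\[
\chi_{M(Q,\lambda)}=\Ind_{QE_Q}^G\lambda-\sum_{m=0}^{q-1}r(Q,\lambda,m)\,\Phi_m .
\]
The table $\Triv_p(\SL_2(q))$ is given as follows, where $R\le U$ is non-trivial and $g\in G$ is a $p'$-element.
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $T_{1,1}=[\Phi_m(g)]_{m,g}$ and $T_{1,R}=\mathbf0$.
\item For $a\in E_R$, the entry $\tau_{R,a}(M(Q,\lambda))$ is the value displayed in Lemma~\ref{lem:induced}(a).
\item We have $\tau_{1,g}(M(Q,\lambda))=I(g)-\sum_mr(Q,\lambda,m)\Phi_m(g)$, where
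\[
I(g)=\begin{cases}\dfrac{q(q^2-1)}{|Q|\,|E_Q|}\,\lambda(a)&\text{if }g=\bd(a)\text{ with }a=\pm1,\\[2ex]
\dfrac{q-1}{|E_Q|}\,\tilde\lambda(a)&\text{if $g$ is conjugate to $\bd(a)$ with }a\in E_Q\setminus\{\pm1\},\\[1ex]
0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:induced}(b), \ref{lem:rob} and~\ref{lem:rank} give
\[
\Ind_{QE_Q}^G\lambda\cong M(Q,\lambda)\oplus\bigoplus_mP_{L(m)}^{\oplus r(Q,\lambda,m)},
\]
and hence the character formula. Projective modules have zero Brauer quotient at $R$, so (a) and (b) follow. For (c) we must check that $I(g)$ is the value of the induced character. Only the second case needs an argument. The count in the proof of Lemma~\ref{lem:induced}(a), taken over all $T$-conjugates of $Q$, shows that $\Ind_{QE_Q}^B\lambda$ has value $|T:E_Q|\,\lambda(a)$ at $\bd(a)$. Induction from $B$ to $G$ adds the values at $\bd(a)$ and $\bd(a^{-1})$.
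\end{proof}

\subsection{Evaluation of the ranks}
Let $w$ be an indeterminate, and put $[b]:=w^b+w^{b-2}+\dots+w^{-b}$. This is a monic polynomial of degree $b$ in $w+w^{-1}$. Let $\kappa_m\in\IZ[w+w^{-1}]$ be the quotient of $\prod_i[m_i]$ on division with remainder by $[p-1]$ in this polynomial ring.

\begin{prop}\label{prop:closed}
Let $Q\le U$ be non-trivial.
\begin{enumerate}[{\,\,\rm(a)}]
\item If $Q=U$, then $r(Q,\lambda,m)$ is $1$ for $(\lambda,m)=(1,q-1)$ and $0$ otherwise.
\item Suppose that $Q$ is a hyperplane of $\IF_q$ over a proper subfield $\IF_{p^e}$. Then $r(Q,\lambda,m)$ is the number of $s$ with $0\le s<p^e$ such that $\lambda(a)=a^{-m-2s}$ on $E_Q$ and whose $p$-adic digits satisfy
\[
s_d\ \geq\sum_{i\equiv d\ (\mathrm{mod}\ e)}(p-1-m_i)\qquad(0\le d<e).
\]
\item Suppose that $|Q|=p$. Then $r(Q,\lambda,m)$ is the sum of the coefficients of $w^j$ in $\kappa_m$ over all $j\in\IZ$ such that $\lambda(a)=a^{j+m-|m|+p-1}$ on $E_Q$.
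\end{enumerate}
If $f\le3$, these cases cover every $Q$, so that $\Triv_p(\SL_2(q))$ is given in closed form.
\end{prop}

\begin{proof}
Part (a) is immediate, as only $s=0$ can occur.

(b) Here $F_Q=\IF_{p^e}$, since $\IF_q/Q$ is an $F_Q$-vector space. For some $c\neq0$, the group $Q$ is the kernel of $t\mapsto\operatorname{Tr}_{\IF_q/\IF_{p^e}}(ct)$. Comparing degrees and roots shows that $h_Q$ is a scalar multiple of this trace polynomial. So, up to a non-zero scalar,
\[
h_Q(t)^s=\prod_{d=0}^{e-1}\Big(\sum_{0\le i<f,\ i\equiv d\ (\mathrm{mod}\ e)}(ct)^{p^i}\Big)^{s_d}.
\]
As $s_d<p$, no multinomial coefficient vanishes and no carries occur in the exponents. Hence $t^b$ occurs in $h_Q^s$ if and only if $\sum_{i\equiv d}b_i=s_d$ for all $d$. Distinct rows of our matrix thus have disjoint supports, and its rank is the number of non-zero rows. The condition $q-1-b\preceq m$ says that $b_i\ge p-1-m_i$ for all $i$. So row $s$ is non-zero exactly when the stated inequalities hold.

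(c) Put $H:=QE_Q$. The indecomposable $kH$-modules are uniserial, and are determined by their dimension and socle \cite[\S\S5--6]{Alp}. For $0\le b\le p-1$ let $J_b:=\Res_HL(b)$. A generator of $Q$ acts on $L(bp^i)$ with a single Jordan block, and $E_Q$ acts on the socle by $a\mapsto a^{bp^i}$. So $\Res_HL(bp^i)$ is the twist of $J_b$ by $a\mapsto a^{bp^i-b}$. By Lemma~\ref{lem:simples}, $\Res_HL(m)$ is then the twist of $\bigotimes_iJ_{m_i}$ by $a\mapsto a^{m-|m|}$.

We have $L(1)\otimes L(b)\cong L(b+1)\oplus L(b-1)$ for $1\le b\le p-2$. Hence the homomorphism from $\IZ[w+w^{-1}]$ to the Green ring of $kH$ that sends $[1]$ to $J_1$ also sends $[b]$ to $J_b$ for all $b\le p-1$.

Consider the additive map on the Green ring that sends a module $Y$ to the character of $E_Q$ on $\nu_QY$. It annihilates $J_0,\dots,J_{p-2}$, and so it annihilates the image of the remainder in our division. Since $J_{p-1}\cong\Ind_{E_Q}^H(a\mapsto a^{p-1})$, it sends $J_{p-1}\otimes Y$ to $a\mapsto a^{p-1}\varphi_Y(a)$. The character of $E_Q$ on $\nu_QL(m)$ is therefore $a\mapsto a^{m-|m|+p-1}\kappa_m(a)$. Now apply Lemma~\ref{lem:rank}.
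\end{proof}

For general $Q$ the ranks depend on the arithmetic of the subspace. The criterion in part (a) below is closely related to Carlson's computation of the varieties of the simple $kG$-modules \cite{Car}.

\begin{prop}\label{prop:codes}
Let $Q\le U$ be non-trivial, and let $I\subseteq\{0,\dots,f-1\}$ satisfy $p^{|I|}=|Q|$. Put $m:=\sum_{i\in I}(p-1)p^i$ and $r_I(Q):=\sum_\lambda r(Q,\lambda,m)$.
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $r_I(Q)=1$ if the functions $\beta_i:Q\to k$, $t\mapsto t^{p^i}$ $(i\in I)$ are linearly independent over $k$, and $r_I(Q)=0$ otherwise.
\item Let $\cC\subsetneq\IF_p^f$ be a cyclic code, and take $Q=\{t\in\IF_q\mid\sum_ic_it^{p^i}=0\text{ for all }c\in\cC\}$. Then $|Q|=p^{f-\dim\cC}$, and $r_I(Q)=1$ if and only if no non-zero word of $\cC$ is supported in $I$, that is, if and only if the complement of $I$ is an information set.
\end{enumerate}
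\end{prop}

\begin{proof}
(a) We have $\dim L(m)=|Q|$, so $r_I(Q)=\dim\nu_QL(m)\le1$. As $L(m)=kU\,y^m$ and $U$ is abelian, equality holds if and only if $\nu_Qy^m\ne0$. This means that the vectors $u(t)y^m$ $(t\in Q)$ are linearly independent. By \eqref{eq:lucas}, it is equivalent to the linear independence of the monomials $\prod_{i\in I}\beta_i^{j_i}$ $(0\le j_i<p)$ as functions on $Q$.

If the monomials are independent, then so are the $\beta_i$. Conversely, if the $\beta_i$ are independent, they form a basis of the space $\Hom(Q,k)$ of additive maps. Filter the algebra of functions $Q\to k$ by polynomial degree. The associated graded algebra is the symmetric algebra on $\Hom(Q,k)$ modulo the $p$-th powers of linear forms, and there the monomials form a basis.

(b) By the normal basis theorem, $\IF_q$ is free of rank one over $\IF_p[w]/(w^f-1)$, with $w$ acting as the Frobenius map. The code $\cC$ is the ideal generated by a divisor $g$ of $w^f-1$. So $Q=\ker g$ has dimension $\deg g=f-\dim\cC$. The functions $\beta_0,\dots,\beta_{f-1}$ span $\Hom(Q,k)$, so their space of linear relations has dimension $\dim\cC$. It contains $k\otimes\cC$, and hence equals it. The claim now follows from (a).
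\end{proof}

\begin{rem}\label{rem:codes}
The $\Phi_m$ are linearly independent, so the numbers $r(Q,\lambda,m)$ can be recovered from $T_{Q,1}$ by Theorem~\ref{thm:def}(c). This has two consequences.
\begin{enumerate}[\,\,(a)]
\item For $Q$ as in Proposition~\ref{prop:codes}(b) with $\cC\neq0$, the matrix $T_{Q,1}$ determines the minimum distance of $\cC$. It is the least size of a set of coordinates contained in no $I$ with $r_I(Q)=1$.
\item Let $f=6$, $I=\{0,3\}$ and $Q_t:=\IF_p+\IF_pt$ with $t\notin\IF_{p^2}$. All these groups have order $p^2$, and they have the same normaliser because $F_{Q_t}=\IF_p$. However, $r_I(Q_t)=0$ if $t\in\IF_{p^3}$ and $r_I(Q_t)=1$ otherwise. So $T_{Q,1}$ is not determined by $|Q|$ and $N_G(Q)$.
\end{enumerate}
\end{rem}

\end{document}
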